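# Perfect t-embeddings of Aztec diamonds with arbitrary Fock weights, and a Torelli theorem for their cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scaling limit of the perfect t-embedding and origami map of the Aztec diamond for Fock weights of any fixed genus, with no periodicity assumption. This covers all doubly periodic weights. The limits are maximal surfaces in $\mathbb R^{2,2}$ with light-like cusps. We prove the conjecture of Berggren, Nicoletti and Russkikh that the cusps determine the shift parameter $t$. We also show that they determine the underlying curve, and we find which cusp configurations occur.

## 1. Introduction

A perfect t-embedding $T$ of a dimer graph and its origami map $O$ [KLRR, CLR] form a *t-surface* in $\mathbb R^{2,2}=\mathbb C^2$, which carries the form $Q=|T|^2-|O|^2$. Convergence to a maximal surface is known for uniform weights on the Aztec diamond [CR, BNR1] and on the hexagon [BNR2].

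To my knowledge, the strongest result for periodic weights is that of Berggren, Nicoletti and Russkikh [BNR]. They treat two families on the Aztec diamond: $(1\times\ell)$-periodic weights, which have no gas regions, and special $(2\times\ell)$-periodic weights, which have no quasi-frozen regions. They obtain a maximal surface with one light-like cusp per gas region, and show that it need not lie in $\mathbb R^{2,1}$. They conjecture [BNR, end of §5.5] that the cusps determine a parameter $t$, which they identify with the shift of the discrete Gaussian in the height fluctuations [BN]. For general periodic weights, the inverse Kasteleyn matrix and the limit shape are known [BB, BdT, BoBo, BBG], but the t-surface was not.

This paper proves the following.

1. The limit theorem holds for **all** $(k\times\ell)$-periodic weights and all sizes, and more generally for Fock weights with non-periodic angles. The approximation is uniform up to the boundary (Theorems 1 and 2, Corollary 3).
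2. The conjecture holds, even if the curve is not given in advance (Theorem 4).
3. Outside a set of codimension two, the obvious space-like inequalities are the only constraints on the cusps (Theorem 5).

I start from the expression of $T$ through $K^{-1}$ in [BNR], and use the kernel functions of [Fo, BCdT, BdT] and the zero count of [BB]. The proof of Theorem 4 adapts the two-point maximum principle for maximal submanifolds (compare [Li, CTT]). Theorem 5 is an analogue of the moduli theory of maximal graphs in $\mathbb R^{2,1}$ from [FLS].

## 2. Setting and results

### 2.1 The curve

Let $\Omega$ be the upper half-plane with $g\ge0$ disjoint closed discs removed. Their boundary circles $A_1,\dots,A_g$ have centres $o_m$ and radii $r_m$. Put $A_0=\mathbb R\cup\{\infty\}$. The double $\Sigma$ of $\Omega$ is obtained from $\Omega$ and its mirror image by gluing $z\in\partial\Omega$ to $\bar z$. By Koebe's theorem every M-curve has this form. We use $z$ as a coordinate on $\Sigma$ cut along $A_1,\dots,A_g$.

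Let $\theta$ and $E$ be the theta function and prime form, with the $A_m$ as A-cycles. A degree zero divisor inside $\theta$ stands for its Abel image along paths in the cut surface. For $t\in\mathbb R^g/\mathbb Z^g$ and a divisor $D$ on $\mathbb R$, set $R_D(z)=\prod_sE(s,z)^{D(s)}$. When $\deg D=0$, set
$$S_D(u,v)=\frac{\theta(t+D+v-u)}{\theta(t+D)E(u,v)}\,\frac{R_D(v)}{R_D(u)},\qquad S=S_0 .$$
We use three classical facts [Fay, BCdT].

**(F1)** We have $\theta>0$ on $\mathbb R^g$. The Abel map and $E$ commute with conjugation. The function $E(u,v)/(v-u)$ is holomorphic and nonzero on the cut surface, and positive for real $u,v$. All these objects depend smoothly on $\Omega$.

**(F2)** The kernel $S_D$ is a half-differential in each variable, with mutually inverse unitary multipliers that do not depend on $D$. Concretely, $F=S_D(u,\cdot)$ is $O(1/z)$ at infinity and satisfies
$$F(\bar z)=\lambda_m\frac{z-o_m}{r_m}F(z)\qquad(z\in A_m),\tag{1}$$
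where $\lambda_m$ is a unimodular constant times $e^{\pm2\pi it_m}$. A solution of (1) without poles is zero, by the residue theorem for $F(z)S(z,q)\,dz$.

**(F3)** Fay's identity holds:
$$S(u,v)S(s,r)-S(u,r)S(s,v)=\frac{\theta(t+v+r-u-s)\,E(r,v)E(s,u)}{\theta(t)\,E(u,v)E(s,r)E(s,v)E(r,u)}.$$

### 2.2 The surfaces

A *datum* $\mathfrak d$ consists of $\Omega$, four real marked points $\alpha<\gamma<\beta<\delta$, and $t$. We identify data related by a Möbius automorphism of the half-plane, each $t_m$ being carried along with its circle.

For $c=1,2,3,4$ let $(p_c,q_c)=(\alpha,\gamma),(\beta,\gamma),(\beta,\delta),(\alpha,\delta)$ and $\varepsilon_c=(-1)^{c-1}$. Let $\Gamma_c$ be the arc of $A_0$ between $p_c$ and $q_c$ that contains no marked point. Define
$$\eta_c=\frac{S(p_c,z)S(z,q_c)}{S(p_c,q_c)}dz,\qquad h_c(z)=1-\frac{\varepsilon_c}{\pi}\operatorname{Im}\int^z\eta_c,\qquad a=\sqrt{-\frac{S(\alpha,\gamma)S(\beta,\delta)}{S(\alpha,\delta)S(\beta,\gamma)}},$$
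where the integral starts on $\Gamma_c$ and runs in $\Omega$.

The form $\eta_c$ is real along $\partial\Omega$, and has residue $1$ at $p_c$ and $-1$ at $q_c$. So $h_c$ is single-valued, bounded and harmonic. It is constant on each $A_m$ with $m\ge1$, equal to $1$ on $\Gamma_c$, and equal to $0$ on the other three arcs. Put
$$L_a(h)=\big(a(h_1-h_3)+i(h_2-h_4),\ a(h_1+h_3)+i(h_2+h_4)\big),\qquad X=(T,O)=L_a(h).$$

The values of $X$ on the arcs $\Gamma_c$ are $V_1=(a,a)$, $V_2=(i,i)$, $V_3=(-a,a)$ and $V_4=(-i,i)$. They are the vertices of a light-like quadrilateral over the boundary of the open rhombus $\Diamond_a$ with vertices $\pm a,\pm i$. Let $P_m=X(A_m)$ for $m\geq 1$, and let $\mathcal S(\mathfrak d)$ be the closure of $X(\Omega)$.

**Theorem 1.** For every datum the following hold.

1. $X$ is a conformal space-like immersion with zero mean curvature.
2. Each $P_m$ is a light-like cusp: at every point of $A_m$, the normal derivative of $X$ is a nonzero null vector.
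3. $T$ is a diffeomorphism of $\Omega$ onto $\Diamond_a$ minus the $g$ distinct points $T(A_m)\in\Diamond_a$. The surface $\mathcal S$ is the graph of a 1-Lipschitz map on $\overline{\Diamond}_a$, and its boundary is the quadrilateral. For distinct $x,x'\in\mathcal S$ that are not both on the boundary, $Q(x-x')>0$.
4. $\mathcal S$ lies in an affine hyperplane, necessarily a copy of $\mathbb R^{2,1}$, if and only if $2t=\alpha+\beta-\gamma-\delta$ in $\mathbb R^g/\mathbb Z^g$.

### 2.3 The dimer model

The Aztec diamond of size $n\ge3$ lives on the integer points $(x,y)\in[0,2n]^2$. White vertices have $x$ even and $y$ odd, black vertices have $x$ odd and $y$ even, and the remaining points are faces. Edges are diagonal. This is the picture of [BNR] reflected in the diagonal. A face is *inner* if $2\le x,y\le 2n-2$.

Fix $\Omega$ and disjoint compact intervals $I_\alpha<I_\gamma<I_\beta<I_\delta$. Choose any $t$ and any *angles* $\alpha_j\in I_\alpha,\dots,\delta_j\in I_\delta$ for $1\le j\le n$. These choices may depend on $n$. Put
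$$D(x,y)=\sum_{j\le\lceil x/2\rceil}\gamma_j+\sum_{j>\lfloor x/2\rfloor}\delta_j-\sum_{j\le\lceil y/2\rceil}\alpha_j-\sum_{j>\lfloor y/2\rfloor}\beta_j .$$
If an edge $wb$ has left face $f$ and right face $f'$, then $D(f)=D(w)+r$, $D(f')=D(w)+s$ and $D(b)=D(w)+r+s$ for two angles $r,s$. Fock's Kasteleyn matrix [Fo, BdT] is
$$K(w,b)=\frac{E(s,r)}{\theta(t+D(f))\,\theta(t+D(f'))}.$$

Let $X_n=(T_n,O_n)$ be the perfect t-embedding and origami map of [BNR, Theorem 1.14], normalised as in (4) below. Let $\mathfrak d_n$ be the datum with marked points $(\alpha,\gamma,\beta,\delta)=(\alpha_1,\gamma_1,\beta_n,\delta_n)$, and let $X$ be its map. For an inner face $f$ define
$$D^\circ(f)=D(f)+\alpha+\beta-\gamma-\delta,\qquad \varphi_f=n^{-1}\log|R_{D^\circ(f)}|.$$

**Theorem 2.** The following hold uniformly in $t$, the angles and $f$.

**(a) Liquid faces.** If $\varphi_f$ has a critical point $\zeta$ in a compact set $\mathcal K\subset\Omega$, then $|X_n(f)-X(\zeta)|\le C_{\mathcal K}\,n^{-1/2}$.

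**(b) Gas and frozen faces.** Let $\kappa>0$. Let $Z$ be a circle $A_m$ with $m\ge1$, or a closed arc of $A_0$ at spherical distance at least $\kappa$ from all angles. Suppose that $Z$ contains four points that are alternately high and low, meaning that $\varphi_f$ at each high point exceeds $\varphi_f$ at each low point by at least $\kappa$. Then $|X_n(f)-X(Z)|\le C_\kappa e^{-\kappa n/2}$.

**(c) The whole surface.** The t-surface and $\mathcal S(\mathfrak d_n)$ are graphs over the same closed rhombus, and their uniform distance tends to $0$ as $n\to\infty$.

Thus only four of the $4n$ angles affect the limit surface.

Every positive doubly periodic weight is gauge equivalent to a Fock weight with periodic angles [Fo; BCdT, §4; BdT, §2]. In that case, if $f/2n\to(x,y)\in(0,1)^2$, then $\varphi_f$ tends to the real part $\varphi_{x,y}$ of the action function of [BB, BdT].

Off the arctic curve, all critical points of $\varphi_{x,y}$ are simple, and all but two of them are forced (Lemma 7). The point $(x,y)$ is *liquid* if these two are $\zeta(x,y)\in\Omega$ and its conjugate. It lies in the $m$-th *gas* region if they are on $A_m$. It is *frozen* if they lie in a gap between angles on $A_0$. The map $\zeta$ defines the Kenyon–Okounkov conformal structure [BB, Appendix A].

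**Corollary 3.** Take any positive $(k\times\ell)$-periodic weights, and let $f/2n\to(x,y)\in(0,1)^2$ off the arctic curve. Up to $o(1)$, the point $X_n(f)$ equals

- $X(\zeta(x,y))$ in the liquid region;
- $P_m$ in the $m$-th gas region;
- $V_c$ in each frozen or quasi-frozen region whose gap lies in $\Gamma_c$.

In particular, the t-surface recovers the Kenyon–Okounkov conformal structure.

Let $L=\operatorname{lcm}(k,\ell)$ and $\tau=\sum_{j\le L}(\beta_j-\delta_j)\in\mathbb R^g/\mathbb Z^g$. Along a residue class of $n$ modulo $L$, the set of limit surfaces is homeomorphic to the closure of $\mathbb Z\tau$. So the t-surfaces converge along that class if and only if $\tau=0$.

### 2.4 The cusps

**Theorem 4.** Let $\mathfrak d,\mathfrak d'$ be data, of any genera, with the same $a$. If every cusp of each surface lies on the other surface, then $\mathfrak d=\mathfrak d'$. In particular, the boundary and the cusp positions determine $t$, the curve and the marked points.

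Call $(a,P_1,\dots,P_g)$ *admissible* if $a>0$, each $P_m$ lies over $\Diamond_a$, and
$$Q(P_m-V_c)>0\ \text{ for all }m,c,\qquad Q(P_m-P_{m'})>0\ \text{ for }m\ne m'.$$
Admissible configurations form an open set $\mathcal A_g\subset\mathbb R^{4g+1}$. By Theorem 1, the cusps of any datum are admissible.

**Theorem 5.** For each admissible configuration there is a unique datum with parameter $a$ whose surface contains all the $P_m$ and has no cusps elsewhere. Outside a relatively closed set $\mathcal N\subset\mathcal A_g$ of Hausdorff dimension at most $4g-1$, all the $P_m$ are cusps. The map $\mathfrak d\mapsto(a,P_1,\dots,P_g)$ is a homeomorphism from the space $\mathcal M_g$ of data with $g$ labelled circles onto $\mathcal A_g\setminus\mathcal N$.

Each of these surfaces is a limit of t-surfaces, by Theorem 2(c) with constant angles and fixed $t$.

## 3. Proof of Theorem 1

**Parts 1 and 2.** Put $F_1=S(\alpha,\cdot)$, $F_2=S(\beta,\cdot)$, $G_1=S(\cdot,\gamma)$, $G_2=S(\cdot,\delta)$ and $\sigma=-S(\alpha,\delta)S(\beta,\gamma)>0$. Arrange the functions $-\pi\varepsilon_cS(p_c,q_c)h_c$ in a $2\times2$ matrix $M$, with rows indexed by $p_c$ and columns by $q_c$. Then $dM_{ij}=\operatorname{Im}(F_iG_j\,dz)$. By the definition of $a$,
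$$Q(dX)=-4(a^2dh_1dh_3+dh_2dh_4)=-\frac{4}{\pi^2\sigma}\det dM .$$
Since $2i\,dM=(F\ \bar F)\operatorname{diag}(dz,-d\bar z)(G\ \bar G)^{\top}$, we get
$$Q(dX)=\frac4{\pi^2\sigma}\operatorname{Im}(F_1\bar F_2)\operatorname{Im}(G_1\bar G_2)\,|dz|^2.\tag{2}$$

The function $\rho(z)=E(\bar z,z)/2i$ is positive in $\Omega$ and vanishes to exactly first order on each $A_m$. Fay's identity gives
$$\operatorname{Im}(F_1\bar F_2)=\frac{\theta(t+z+\bar z-\alpha-\beta)E(\alpha,\beta)\rho(z)}{\theta(t)|E(\alpha,z)E(\beta,z)|^2},\qquad
\operatorname{Im}(G_1\bar G_2)=\frac{\theta(t+\gamma+\delta-z-\bar z)E(\gamma,\delta)\rho(z)}{\theta(t)|E(\gamma,z)E(\delta,z)|^2}.\tag{3}$$
The arguments of $\theta$ are real, so both quantities are positive in $\Omega$. Hence $X$ is conformal and space-like. Being harmonic, it has zero mean curvature.

A common zero of $F_1,F_2$ on $A_m$ would make the first quantity in (3) vanish to second order, so there is none. The same holds for $G_1,G_2$. Thus $dX\ne0$ on $A_m$. The tangential derivative vanishes there, and the normal derivative is null by (2).

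**Part 3.** Since $|dT|>|dO|$, the map $T$ is a local diffeomorphism. Near a marked point $s$, the map $X$ is an affine function of $\arg(z-s)$ plus $o(1)$. So $X$ maps a curve close to $A_0$ to a curve close to the quadrilateral, traversed once. It maps curves close to $A_m$ close to the point $P_m$.

By the degree formula, $T$ preserves orientation, and a point outside $\partial\Diamond_a\cup\{T(A_m)\}$ has one preimage if it lies in $\Diamond_a$ and none otherwise. As $T$ is open, it is injective and its image lies in $\Diamond_a$.

By the Jordan curve theorem, $T$ maps a collar of $A_m$ onto a punctured neighbourhood of $T(A_m)$. So these points are distinct, lie in $\Diamond_a$, and are not in $T(\Omega)$. Finally, $O\circ T^{-1}$ is continuous on $\Diamond_a$, and its derivative has norm less than $1$ off a finite set. Integrating along segments gives the remaining claims.

**Part 4.** The only hyperplane through $V_1,\dots,V_4$ is the copy of $\mathbb R^{2,1}$ in which $O$ lies on the line through $a$ and $i$. The surface lies in a hyperplane exactly when the four products $F_iG_j$ are linearly dependent. This happens exactly when $G$ is pointwise proportional to $BF$ for a constant invertible matrix $B$.

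By (3), the holomorphic vectors
$$\hat F=E(\alpha,\cdot)E(\beta,\cdot)F,\qquad \hat G=E(\gamma,\cdot)E(\delta,\cdot)G$$
vanish nowhere on $\Sigma$. By the quasi-periodicity of $\theta$ and $E$, their multipliers differ by the unimodular factors $\exp(\pm2\pi i(2t-\alpha-\beta+\gamma+\delta)_m)$.

If $\hat G$ is proportional to $B\hat F$, their ratio is holomorphic with single-valued modulus. It is therefore constant, so these factors equal $1$. Conversely, suppose that the factors equal $1$. Then $\hat G_j/(E(\alpha,\cdot)E(\beta,\cdot))$ solves (1), with at most simple poles at $\alpha$ and $\beta$. By (F2) it is a linear combination of $F_1$ and $F_2$. ∎

## 4. An exact formula

Vertices on the sides of the square have degree two. So $K^{-1}K=KK^{-1}=\mathrm{Id}$ implies the following, together with its analogues for the other two sides.

**(∗)** The functions $K^{-1}(\cdot,w)$, for $w$ in the row $y=1$, are nonzero multiples of each other on $\{y>0\}$. The functions $K^{-1}(b,\cdot)$, for $b$ in the column $x=1$, are nonzero multiples of each other on $\{x>0\}$.

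We recall the construction of [BNR, §3]. The *reduced* diamond is obtained by contracting the rows $y=1,2n-1$ and the columns $x=1,2n-1$ to four boundary vertices $w_\alpha,w_\beta,b_\gamma,b_\delta$, and merging parallel edges. Its augmented dual consists of the inner faces and one outer vertex for each corner. The corners $c=1,2,3,4$ are SW, NW, NE and SE.

Represent each boundary vertex by a vertex of its row or column that is not on a side of the square. Up to gauge, the reduced inverse Kasteleyn matrix is then the restriction of $K^{-1}$ [BNR, Lemma 3.2]. For $(p,q)=(p_c,q_c)$ put
$$k_c=K^{-1}(b_q,w_p),\qquad \Phi_c(wb)=K^{-1}(b_q,w)\,K(w,b)\,K^{-1}(b,w_p)/k_c .$$
This is a gauge-invariant unit flow from $w_p$ to $b_q$. So there is a function $H_c$ on the augmented dual, with increments $\pm\Phi_c$, that equals $1$ at corner $c$ and $0$ at the other corners. The sign alternates with $c$.

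Let $a_n=|k_1k_3/(k_2k_4)|^{1/2}$, and choose a gauge in which $(k_1,k_2,k_3,k_4)=(a_n,-1,a_n,1)$. Theorem 1.14 of [BNR] states that the Coulomb gauges
$$\sqrt{a_n+i}\,\big(iK^{-1}(\cdot,w_\alpha)-K^{-1}(\cdot,w_\beta)\big),\qquad \sqrt{a_n-i}\,\big(K^{-1}(b_\delta,\cdot)-iK^{-1}(b_\gamma,\cdot)\big)$$
define a perfect t-embedding onto a rhombus. Multiplying out, the increments of the embedding and of its origami map are
$$|a_n+i|\big(a_n(\Phi_1-\Phi_3)-i(\Phi_2-\Phi_4)\big),\qquad -(a_n+i)\big(a_n(\Phi_1+\Phi_3)-i(\Phi_2+\Phi_4)\big).$$
After a translation, a dilation and a rotation of each factor, we therefore have
$$X_n=L_{a_n}(H_1,H_2,H_3,H_4).\tag{4}$$
The origami map is a piecewise isometry, so the t-surface is a 1-Lipschitz graph over $\overline\Diamond_{a_n}$.

**Proposition 6.** We have $a_n=a(\mathfrak d_n)$. For every inner face $f$ and $(p,q)=(p_c,q_c)$,
$$1-H_c(f)=J(f):=\frac1{(2\pi i)^2}\oint\!\!\oint\Xi,\qquad \Xi=\frac{S(p,u)\,S_{D(f)}(u,v)\,S(v,q)}{S(p,q)}\,du\,dv .$$
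Here $u$ and $v$ run over small positive loops around the intervals containing $q$ and $p$, respectively.

*Proof.* We treat $c=1$. The other corners follow by reflecting the square, since the argument does not use the order of the intervals. Put
$$\psi_b(u)=\frac{\theta(t+D(b)-u)}{R_{D(b)}(u)},\qquad \chi_w(v)=\theta(t+D(w)+v)\,R_{D(w)}(v).$$
Fay's identity with $t+D(f')$ in place of $t$ gives, for every edge,
$$S_{D(f)}(u,v)-S_{D(f')}(u,v)=\chi_w(v)K(w,b)\psi_b(u).\tag{5}$$
Summing (5) around a vertex of degree four shows that $K\psi=0$ and $\chi K=0$ at such vertices. Integrating (5) gives
$$J(f)-J(f')=\frac{F^\circ(w)K(w,b)F^\bullet(b)}{S(p,q)},$$
where
$$F^\bullet(b)=\frac1{2\pi i}\oint_{I_\gamma}S(p,u)\psi_b(u)\,du,\qquad F^\circ(w)=\frac1{2\pi i}\oint_{I_\alpha}\chi_w(v)S(v,q)\,dv .$$

Extend the lattice by the columns $x=-1$ and $x=2n+1$, using extra angles $\delta_0\in I_\delta$ and $\gamma_{n+1}\in I_\gamma$. On the first column $F^\bullet=0$, because there are no poles inside the loop. On the second column there are no poles outside the loop when $y>0$, because $\psi_b$ then vanishes at $p=\alpha_1$. So $F^\bullet=0$ there too, except at $(2n+1,0)$.

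Hence, on the diamond, $KF^\bullet$ is supported at $w^*=(2n,1)$, and $F^\bullet$ is a multiple of $K^{-1}(\cdot,w^*)$. In the same way, $F^\circ$ is a multiple of $K^{-1}(b^*,\cdot)$, where $b^*=(1,2n)$. So the increments of $J$ are a multiple of the unit flow $\Phi^*$ defined like $\Phi_1$, with $w^*,b^*$ in place of $w_p,b_q$.

Clearly $J(0,0)=0$. At the face $(2n,2n)$, the only pole outside the $u$-loop is $u=v$. Therefore $J(2n,2n)=\frac1{2\pi i}\oint_{I_\alpha}\eta_1=1$. Thus $1-J$ is the potential of $\Phi^*$ that equals $1$ on the SW boundary arc between $w^*$ and $b^*$, and $0$ on the other arc.

By (∗), $\Phi^*=\Phi_1$ on all edges that touch neither the bottom side nor the left side. Integrating from the NE corner gives $1-J=H_1$ on inner faces.

It remains to compute $a_n$. For $0<y<2n$, replacing $I_\gamma$ by $I_\delta$ changes only the sign of $F^\bullet$. So, off the sides of the square, $|F^\bullet|=\nu_p|K^{-1}(\cdot,w_p)|$ with $\nu_p$ independent of $q$. Similarly $|F^\circ|=\nu_q|K^{-1}(b_q,\cdot)|$ with $\nu_q$ independent of $p$.

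On the interior edge joining the row of $w_p$ to the column of $b_q$, the flow $\Phi_c$ equals the probability of that edge, so it is nonzero. Comparing the two expressions for the increment of $J$ across this edge gives $|k_c|=|S(p,q)|/(\nu_p\nu_q)$. The constants $\nu$ cancel in $a_n$. ∎

## 5. Proof of Theorem 2 and Corollary 3

Enlarge the four intervals slightly, keeping them disjoint.

**Lemma 7.** Let $\mu\neq0$ be a real combination of real points with total mass zero, and let $\varphi_\mu=\sum_s\mu(s)\log|E(s,\cdot)|$. Read the coefficients of $\mu$ cyclically. If they change sign twice, then $\varphi_\mu$ has no critical point in $\Omega$. If they change sign four times, it has at most one, counted with multiplicity.

*Proof.* Real divisors have real Abel image. So $\varphi_\mu$ is a conjugation-invariant function on $\Sigma$, harmonic off the support of $\mu$. If the support has $N$ points, then $\partial\varphi_\mu$ has $2g-2+N$ zeros.

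By symmetry, every extremum of $\varphi_\mu$ along $\partial\Omega$ is such a zero. This forces two zeros on each of $A_1,\dots,A_g$, and one between consecutive poles of equal sign. The number of remaining zeros is the number of sign changes minus two. Non-real zeros come in conjugate pairs. ∎

### 5.1 Moving the contours

Let $Z$ be a point of $\Omega$, a circle $A_m$ with $m\ge1$, or a closed arc of $A_0$ containing no angle. A *cross* at $Z$ consists of four piecewise smooth paths, called *legs*, with these properties.

- Each leg starts on $Z$, runs in $\Omega$, and ends at a real point that is neither an angle nor in $Z$.
- Two *high* legs end in $I_\alpha\cup I_\beta$, and two *low* legs end in $I_\gamma\cup I_\delta$.
- High and low legs alternate where they leave $Z$. If $Z$ is a point, they leave it along two transversal segments.
- High legs do not meet low legs, except at $Z$ when $Z$ is a point.

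**Lemma 8.** Let $\mathcal C$ consist of the high legs and their mirror images, and define $\mathcal C'$ likewise from the low legs. For suitable orientations and every inner face $f$,
$$h_c(Z)-H_c(f)=\frac1{(2\pi i)^2}\int_{v\in\mathcal C'}\int_{u\in\mathcal C}\Xi .$$

*Proof.* Join the two high legs, and the two low legs, so that the resulting paths cross exactly once. The crossing is at the point $Z$, inside the disc bounded by $Z$, or just below the arc $Z$. Two paths across a disc that cross once have interlaced endpoints. So exactly one leg ends in each of the four intervals.

Now join the high legs along $Z$ itself. The added piece cancels against its mirror image. Hence $\mathcal C$, suitably oriented, bounds a conjugation-symmetric 2-chain on $\Sigma$. Away from $Z$, its multiplicity $N$ is $1$ on the interval containing $q$ and $0$ on the other one of $I_\gamma,I_\delta$. Likewise $\mathcal C'$ bounds a chain whose multiplicity $N'$, away from $Z$, is $1$ on the interval containing $p$ and $0$ on the other one of $I_\alpha,I_\beta$.

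Write $D=D(f)$. Let $\Psi(v)$ be the sum of the residues of $S(p,u)S_D(u,v)\,du$ at the angles in the interval containing $q$. There is no pole at $u=p$, so
$$\frac1{2\pi i}\int_{\mathcal C}S(p,u)S_D(u,v)\,du=\Psi(v)-N(v)S(p,v).$$
The left side is holomorphic near each $\gamma_j$ and $\delta_j$, and it vanishes at $q$ because $R_D$ does. So the differential $\Psi(v)S(v,q)\,dv/S(p,q)$ has poles only at the $\alpha_j$, at the $\beta_j$, and at $q$, where its residue is $-1$. The double integral in the lemma therefore equals
$$J(f)-N'(q)-\frac1{2\pi i}\int_{\mathcal C'}N\eta_c .$$

We have $N=1$ on the low leg that ends at a point $e$ of the interval containing $q$, and $N=0$ on the other low leg. The first leg is oriented from $e$ to $Z$ exactly when $\varepsilon_c=1$. Hence
$$\frac1{2\pi i}\int_{\mathcal C'}N\eta_c=\frac{\varepsilon_c}\pi\operatorname{Im}\int_e^Z\eta_c=h_c(e)-h_c(Z).$$
Also $N'(q)=1$ if $e\notin\Gamma_c$, and $N'(q)=0$ otherwise. That is, $N'(q)=1-h_c(e)$. The total is $J(f)-1+h_c(Z)$, and Proposition 6 finishes the proof. ∎

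### 5.2 Parts (a) and (b)

The errors are uniformly bounded. So it suffices to show that every sequence of instances with $n\to\infty$ has a subsequence along which the estimate holds with some constant.

Write $\varphi_n$ for $\varphi_f$. Pass to a subsequence along which:

- the measures $D^\circ(f)/n$ converge weakly;
- the sets $\{\alpha_j,\beta_j\}$ and $\{\gamma_j,\delta_j\}$ converge in the Hausdorff metric, to $\Lambda_+$ and $\Lambda_-$;
- in case (a), the critical points $\zeta_n$ converge to a point $\zeta$;
- in case (b), the sets $Z$ and the four points converge.

In case (b) we replace $Z$ by its limit. This does not change $X(Z)$ for large $n$. Off $\Lambda_+\cup\Lambda_-$, the functions $\varphi_n$ converge smoothly to a nonconstant harmonic function $\varphi$.

In case (a), Lemma 7 and Hurwitz's theorem show that $\zeta$ is a nondegenerate saddle of $\varphi$. Take short segments through $\zeta$ in the directions of steepest ascent and descent, and call their endpoints high and low. Put $\varphi_*=\varphi(\zeta)$ and choose $\kappa>0$ small.

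In both cases there is now a level $\varphi_*$ such that $\varphi\ge\varphi_*+\kappa/2$ at the high points and $\varphi\le\varphi_*-\kappa/2$ at the low points.

**Claim.** Each high point is joined to $(I_\alpha\cup I_\beta)\setminus Z$ by a path, independent of $n$, on which $\varphi_n>\varphi_*+\kappa/4$ for all large $n$.

To prove this, consider the boxes
$$\Pi_\pm=\{z:\operatorname{dist}(\operatorname{Re}z,\Lambda_\pm)\le r,\ 0\le\operatorname{Im}z\le d\}.$$
Take $r$ so small that their bases lie in the enlarged intervals and miss $Z$. For real $s$, the function $\log|z-s|$ increases with $\operatorname{Im}z>0$, and $\log|E(s,z)/(z-s)|$ is smooth. So the vertical derivative of $\varphi_n$ is at most $C$ on $\Pi_+$ and at least $-C$ on $\Pi_-$. Here $C$ is independent of $n$ and of small $d$.

Let $\epsilon=\kappa/20$. Fix $d$ with $Cd<\epsilon$, so small that the boxes miss the discs and the segments. Fix $n_0$ such that, for $n\ge n_0$, all angles lie in the interiors of the bases, and $|\varphi_n-\varphi|<\epsilon$ on the closure of $\Omega\setminus(\Pi_+\cup\Pi_-)$.

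Consider the component of $\{\varphi_{n_0}>\varphi_*+\kappa/2-\epsilon\}$, in the closure of $\Omega$, that contains the high point. By the maximum principle on $\Sigma$, it contains a point where $\varphi_{n_0}=+\infty$. Such a point lies in $\Pi_+$.

Follow a path in this component until it first meets $\Pi_+$, and then drop vertically to $\mathbb R$. Reroute each passage through $\Pi_-$ along the sides and top of $\Pi_-$, vertically above the original path. Rerouting lowers the bound by at most $\epsilon$. Replacing $n_0$ by $n$ before the drop costs $2\epsilon$, and the drop costs $\epsilon$. This proves the claim.

After a small perturbation, the path is piecewise smooth, runs in $\Omega$, and ends off the countable set of all angles. In the same way, the low points are joined to $(I_\gamma\cup I_\delta)\setminus Z$ by paths on which $\varphi_n<\varphi_*-\kappa/4$.

In case (b) these four paths form a cross. In case (a), add the two segments, translated to pass through $\zeta_n$ and attached to the paths by pieces of length $o(1)$. On these segments
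$$\varphi_n(u)-\varphi_n(v)\ge c_0\big(|u-\zeta_n|^2+|v-\zeta_n|^2\big)$$
for some $c_0>0$, and we obtain a cross at $\zeta_n$.

The high legs stay away from $\Lambda_-$, and the low legs stay away from $\Lambda_+$. The factors by which $R_D$ differs from $R_{D^\circ}$ cancel the poles of $S(p,u)$ and $S(v,q)$, and are otherwise bounded on the legs. Also $\theta(t+D)\ge\min_{\mathbb R^g}\theta>0$. So, in a fixed metric on $\Sigma$,
$$|\Xi|\le C\,\frac{e^{-n(\varphi_n(u)-\varphi_n(v))}}{\operatorname{dist}(u,v)}\,|du|\,|dv|\qquad\text{on }\mathcal C\times\mathcal C'.$$

In case (b) the contours are fixed and disjoint, so Lemma 8 gives an error $O(e^{-\kappa n/2})$. In case (a) the error is exponentially small apart from a term bounded by
$$C\iint_{\mathbb R^2}\frac{e^{-c_0n(s^2+s'^2)}}{\sqrt{s^2+s'^2}}\,ds\,ds'=O(n^{-1/2}).\qquad∎$$

### 5.3 Part (c)

The two rhombi agree by Proposition 6. Fix $\zeta\in\Omega$. We show that some inner face has its critical point near $\zeta$.

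For $(x,y)\in[0,n]^2$, let $\mu(x,y)$ be the piecewise linear interpolation of $D(2x,2y)/n$ from the integer points. Put $\Theta(x,y)=\partial_z\varphi_{\mu(x,y)}(\zeta)$. On the boundary of the square, $\mu$ has only two sign changes, so $\Theta\ne0$ there by Lemma 7. This holds for every choice of angles. So we may compute the winding number of $\Theta$ along the boundary when the angles in each family coincide. In that case $\Theta$ is affine.

For measures on four points, having total mass zero and $\partial_z\varphi_\mu(\zeta)=0$ amounts to three real linear conditions. A nonzero solution has alternating signs by Lemma 7. It is therefore a multiple of $\mu(x,y)$ for some interior point $(x,y)$. An affine map with a zero inside the square and none on its boundary has winding number $\pm1$. Hence $\Theta$ has a zero for every choice of angles.

Let $f_n$ be an inner face nearest to the position of this zero. Then $D^\circ(f_n)/n$ differs from the corresponding $\mu(x,y)$ by $O(1/n)$ in total variation. By Hurwitz's theorem, $\varphi_{f_n}$ has a critical point tending to $\zeta$. By part (a), $X_n(f_n)-X(\zeta)\to0$.

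Along any subsequence on which $\mathfrak d_n$ converges, the two 1-Lipschitz graphs thus approach each other over a dense subset of the limiting rhombus. Their uniform distance therefore tends to zero. The data $\mathfrak d_n$ range over a compact set, so (c) follows. ∎

### 5.4 Proof of Corollary 3

In the liquid region, apply Hurwitz's theorem and Theorem 2(a). In a gas region, $\varphi_{x,y}$ has two maxima and two minima on $A_m$. Each maximum is adjacent to both minima, so Theorem 2(b) applies.

In a frozen region, the gap contains either two simple critical points between poles of opposite signs, or three between poles of equal sign. Adding points close to the ends of the gap gives four alternating points, so Theorem 2(b) applies again.

For fixed weights, $t+D(0,0)$ does not depend on $n$. So increasing $n$ by $L$ preserves the marked points and replaces $t$ by $t+\tau$. The map $t\mapsto\mathcal S$ is continuous, and it is injective by Theorem 4, which is proved next. Theorem 2(c) now gives the last assertion. ∎

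## 6. Proof of Theorem 4

**The surfaces coincide.** Both $\mathcal S$ and $\mathcal S'$ are graphs over $\overline\Diamond_a$. If they differ, then $Q(x-x')<0$ for some $(x,x')\in\mathcal S\times\mathcal S'$. Minimise
$$W(x,x')=Q(x-x')-\epsilon\,Q(x)$$
over the compact set $\mathcal S\times\mathcal S'$. For small $\epsilon>0$, a minimiser satisfies $Q(x-x')<0$.

Each surface is a 1-Lipschitz graph, so $x\notin\mathcal S'$ and $x'\notin\mathcal S$. By hypothesis, neither point can then be a cusp or a boundary point. Both are therefore regular space-like points.

The normal plane at $x$ is negative definite. So orthogonal projection from the tangent plane at $x'$ to the tangent plane at $x$ does not decrease $Q$. Its singular value decomposition gives orthonormal bases $e_j$ and $e_j'$ of the two planes with $\langle e_j,e_j'\rangle\ge1$.

Move $x$ and $x'$ along the geodesics with velocities $e_j$ and $e'_j$, and sum the second derivatives of $W$ over $j=1,2$. On each surface the two accelerations sum to zero, because the mean curvature vanishes. The sum is therefore
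$$2\sum_jQ(e_j-e_j')-4\epsilon=4\sum_j\big(1-\langle e_j,e_j'\rangle\big)-4\epsilon<0.$$
This contradicts minimality, so $\mathcal S=\mathcal S'$.

**The data coincide.** By Theorem 1(2), a cusp is not a regular space-like point, so the two surfaces have the same cusps. The map $X'^{-1}\circ X:\Omega\to\Omega'$ is conformal and preserves orientation. By Koebe's uniqueness theorem it is a Möbius map. It sends each $\Gamma_c$ to $\Gamma_c'$, so we may identify the domains and the marked points. Then $h_c=h'_c$, and hence $\eta_c=\eta_c'$.

The ratio $\eta_1/\eta_2$ is a constant multiple of
$$\frac{\hat F_1}{\hat F_2}=\frac{\theta(t+z-\alpha)E(\beta,z)}{\theta(t+z-\beta)E(\alpha,z)},$$
and $\hat F_1,\hat F_2$ have no common zero. So $\theta(t+z-\alpha)$ and $\theta(t'+z-\alpha)$ have the same zeros. Their quotient is holomorphic, with unimodular multipliers $e^{\pm2\pi i(t_m-t'_m)}$. By the maximum principle it is constant, so $t=t'$. ∎

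## 7. Proof of Theorem 5

**Lemma 9.** Let $\mathfrak d_k\in\mathcal M_g$, and suppose that their configurations converge to $(a,P_1,\dots,P_g)\in\mathcal A_g$. Then a subsequence of the surfaces $\mathcal S(\mathfrak d_k)$ converges in the Hausdorff metric to some $\mathcal S(\mathfrak d)$ with parameter $a$, whose cusps are among the $P_m$.

*Proof.* Map the half-plane to the unit disc, sending three marked points to fixed positions. Pass to a subsequence along which the fourth marked point converges and each removed disc converges to a disc or a point. The maps $X^{(k)}$ of the data $\mathfrak d_k$ are uniformly bounded.

We use the following observation. Suppose that, in some conformal coordinates, the domains converge locally to a strip. Suppose also that $X^{(k)}$ is constant on each side, with values tending to $P$ and $P'$. Then $X^{(k)}$ converges, locally uniformly up to the sides, to the linear interpolation between $P$ and $P'$, which is the only bounded harmonic extension. Conformality passes to the limit and gives $Q(P-P')=0$.

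*Step 1: a limit disc of positive radius touches neither the unit circle nor another such disc.* Suppose that there is a contact at a point $x$. Choose $s_k\to0$ so slowly that all discs and marked points that tend to $x$ lie within $o(s_k)$ of $x$, and the two circles pass within $o(s_k)$ of $x$.

At distance $s_k$ from $x$, the channel between the two circles has width $o(s_k)$ and is free of other discs and marked points. Rescaling by its width produces a strip. So $Q(P_m-P_{m'})=0$ or $Q(P_m-V_c)=0$, which contradicts admissibility.

*Step 2: there are no other collisions.* Let $x$ be the limit of a shrinking disc or of a marked point, and choose $s_k$ as above. In the coordinate $\log((z-x)/s_k)$, the domains converge to a cylinder or a strip. Let $\ell_k$ be the part of the circle $\{|z-x|=s_k\}$ that lies in the closure of $\Omega_k$.

Suppose first that $x$ is in the open unit disc. Then $X^{(k)}(\ell_k)$ shrinks to a point. On the cylinder this holds because bounded harmonic functions are constant. On the strip it holds because both sides carry the same cusp value.

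By Theorem 1(3), the closed curve $T^{(k)}(\ell_k)$ encloses the images of all discs that shrink to $x$. The limits $P_m$ have distinct projections to $\Diamond_a$. So at most one disc shrinks to $x$, and none does if $x$ lies on a limit circle of positive radius.

Suppose next that $x$ is on the unit circle. At most two marked points tend to $x$. If two did, the sides of the strip would carry opposite vertices, contradicting $Q(V_c-V_{c+2})>0$. So the sides carry equal or adjacent vertices, and $T^{(k)}(\ell_k)$ approaches one side of the rhombus.

The image of the region cut off by $\ell_k$ lies in the convex hull of its boundary values, so it also approaches that side. Since each $P_m$ lies over the open rhombus, no disc shrinks to $x$.

Thus the marked points stay distinct, and $\Omega_k$ tends to a circle domain $\Omega$ with finitely many distinct interior punctures.

*Step 3: the kernels converge.* Return to the half-plane, and assume that the numbers $\lambda_m$ in (1) converge. Those belonging to the surviving circles define a parameter $t$ for $\Omega$, and hence a datum $\mathfrak d$.

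Let $F^{(k)}=S(p,\cdot)$ for a marked point $p$ of $\mathfrak d_k$. Surround the discs by disjoint circles $|z-o_m|=\varrho_m$ in the upper half-plane, with fixed $\varrho_m>\lim r_m$. Let $M_k$ be the maximum of $|F^{(k)}|$ on these circles. Outside these circles and their mirror images, the maximum principle gives $|F^{(k)}(z)-(z-p)^{-1}|\le M_k+C$.

Relation (1) continues $F^{(k)}$ holomorphically to the annulus $r_m^2/\varrho_m\le|z-o_m|\le\varrho_m$. On both boundary circles of this annulus, and hence inside it,
$$|z-o_m|^{1/2}|F^{(k)}(z)|\le\varrho_m^{1/2}M_k .$$
So the functions $F^{(k)}/\max(1,M_k)$ form a normal family. Their limits have removable singularities at the punctures and solve (1) for $\mathfrak d$.

If $M_k$ were unbounded, we would get a nonzero solution without poles, contrary to (F2). Hence $M_k$ is bounded, and (F2) shows that $F^{(k)}$ converges to the kernel $S(p,\cdot)$ of $\mathfrak d$. The same argument applies to $S(\cdot,q)$.

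It follows that $a(\mathfrak d)=a$, and that $X^{(k)}\to X$ locally uniformly off the punctures and marked points, up to the surviving circles. The surfaces are 1-Lipschitz graphs, so they converge as claimed. ∎

*Proof of Theorem 5.* Uniqueness follows from Theorem 4.

The set $\mathcal A_g$ is connected. Indeed, forgetting the $O$-coordinates is an open map to the connected space of choices of $a$ and of $g$ distinct points in $\Diamond_a$. Its fibres are convex. They are nonempty by Theorem 1(3) in genus zero, where $a^2$ is a cross-ratio and takes every positive value.

Normalising $(\alpha,\gamma,\delta)=(0,1,2)$ shows that $\mathcal M_g$ is a manifold of dimension $1+3g+g=4g+1$. The map $\mathcal M_g\to\mathcal A_g$ is continuous, and it is injective by Theorem 4. By invariance of domain, it is a homeomorphism onto a nonempty open set $\mathcal U$.

Let $\mathcal N$ be the set of admissible configurations that lie on a surface with the same $a$ and fewer than $g$ cusps, all among the $P_m$. By Theorem 4, $\mathcal N\cap\mathcal U=\emptyset$. Apply Lemma 9 along a subsequence on which the set of indices that are cusps is fixed. This shows that both $\mathcal N$ and $\mathcal N\cup\mathcal U$ are closed in $\mathcal A_g$.

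A point of $\mathcal N$ is given by a datum of genus $g'<g$ together with $g-g'$ points of its domain. So $\mathcal N$ is covered by finitely many smooth images of manifolds of dimension
$$4g'+1+2(g-g')\le4g-1 .$$
A relatively closed set of zero $4g$-dimensional Hausdorff measure does not disconnect a domain in $\mathbb R^{4g+1}$. Therefore $\mathcal A_g\setminus\mathcal N$ is connected. The set $\mathcal U$ is nonempty, open and closed in it, so $\mathcal U=\mathcal A_g\setminus\mathcal N$. ∎

## References

- [BB] T. Berggren, A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.
- [BBG] T. Berggren, A. Borodin, T. George, *Dimer models on astroidal zig-zag graphs*, arXiv:2605.03896.
- [BN] T. Berggren, M. Nicoletti, *Gaussian free field and discrete Gaussians in periodic dimer models*, arXiv:2502.07241.
- [BNR] T. Berggren, M. Nicoletti, M. Russkikh, *Perfect t-embeddings of doubly periodic Aztec diamonds*, arXiv:2508.04938.
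- [BNR1] T. Berggren, M. Nicoletti, M. Russkikh, *Perfect t-embeddings of uniformly weighted Aztec diamonds and tower graphs*, IMRN 2024, 5963–6007.
- [BNR2] T. Berggren, M. Nicoletti, M. Russkikh, *Perfect t-embeddings and lozenge tilings*, arXiv:2408.05441.
- [BoBo] A. I. Bobenko, N. Bobenko, *Dimers and M-curves: limit shapes from Riemann surfaces*, arXiv:2407.19462.
- [BCdT] C. Boutillier, D. Cimasoni, B. de Tilière, *Minimal bipartite dimers and higher genus Harnack curves*, arXiv:2112.12622.
- [BdT] C. Boutillier, B. de Tilière, *Fock's dimer model on the Aztec diamond*, arXiv:2405.20284.
- [CLR] D. Chelkak, B. Laslier, M. Russkikh, *Bipartite dimer model: perfect t-embeddings and Lorentz-minimal surfaces*, arXiv:2109.06272.
- [CR] D. Chelkak, S. Ramassamy, *Fluctuations in the Aztec diamonds via a space-like maximal surface in Minkowski 3-space*, Confluentes Math. (2024).
- [CTT] B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into $SO_0(2,n)$*, Duke Math. J. 168 (2019).
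- [Fay] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
- [FLS] I. Fernández, F. J. López, R. Souam, *The space of complete embedded maximal surfaces with isolated singularities in the 3-dimensional Lorentz–Minkowski space*, arXiv:math/0311330.
- [Fo] V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.
- [KLRR] R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh, *Dimers and circle patterns*, Ann. Sci. Éc. Norm. Supér. 55 (2022).
- [Li] Y. Li, *Dirichlet problem for maximal graphs of higher codimension*, arXiv:1807.11795.
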